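\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{basic}[thm]{Basic construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\NE}{\overline{NE}}

\title[Semi-ampleness for lc weak Fano varieties]{A semi-ampleness criterion for weak Fano varieties with log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nef anti-log canonical divisor of a projective log canonical pair is semi-ample if and only if it is abundant on every stratum and torsion on every one-dimensional subscheme on which it is numerically trivial. For log canonical weak Fano $4$-folds the second condition alone suffices. In particular, the anti-log canonical divisor of a log canonical weak log Fano pair is semi-ample whenever it is big or numerically trivial on each lc center, whatever the dimensions of the centers. We also describe the Kleiman--Mori cone. Finally, we construct a log canonical weak Fano $4$-fold which has no $\bQ$-complement, although its anti-canonical divisor is semi-ample on every lc center.
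\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\bC$, and all boundaries have rational coefficients. Let $(X,\Delta)$ be a projective log canonical (lc) pair such that
$$L:=-(K_X+\Delta)$$
is nef. It is a \emph{weak log Fano pair} when $L$ is also big. Its \emph{strata} are $X$ and the lc centers. Unions of strata always carry the reduced structure. Our results use two more notions.

\begin{defi}
For a stratum $W$, let $\nu(W)$ and $\kappa(W)$ be the numerical dimension and the Iitaka dimension of the pull-back of $L$ to the normalization $W^\nu$. We say that $L$ is \emph{abundant} on $W$ if $\kappa(W)=\nu(W)$. We call $W$ \emph{intermediate} if $0<\nu(W)<\dim W$, that is, if $L|_W$ is neither numerically trivial nor big. The union of the intermediate lc centers is denoted by $I(X,\Delta)$.
\end{defi}

\begin{defi}
A \emph{null curve} of a nef $\bQ$-Cartier divisor $N$ is a closed subscheme $C$ with $\dim C\le1$ on which $N$ is numerically trivial. It may be reducible and non-reduced. We say that $N$ is \emph{torsion} on $C$ if some positive Cartier multiple of $N$ restricts to the trivial line bundle on $C$.
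\end{defi}

Let $(X,\Delta)$ be an lc weak log Fano pair, and let $M(X,\Delta)$ be the largest dimension of an lc center. Gongyo proved that if $M(X,\Delta)\le1$, then $L$ is semi-ample and $\NE(X)$ is rational polyhedral \cite[Theorems 3.1 and 4.4]{G1}. In higher dimension the semi-ampleness depended on a case of the abundance conjecture, which he later established in \cite{G2}. Semi-ampleness is also known when $L$ is big on every stratum, by the base point free theorem of Reid--Fukuda type \cite{F4}. On the other hand, \cite[Section 5]{G1} contains examples with $M(X,\Delta)=2$ in which $L$ is not semi-ample, because it is not abundant on an lc center.

We give a necessary and sufficient condition, with no restriction on $M(X,\Delta)$ and without assuming that $L$ is big.

\begin{thm}[see Theorem \ref{criterion}]\label{main}
Let $(X,\Delta)$ be a projective lc pair such that $L=-(K_X+\Delta)$ is nef. Then $L$ is semi-ample if and only if the following conditions hold:
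\begin{itemize}
\item[(A)] $L$ is abundant on every intermediate stratum;
\item[(T)] $L$ is torsion on every null curve contained in $I(X,\Delta)$.
\end{itemize}
\end{thm}

In the first case left open by Gongyo's theorem, curves alone decide the question.

\begin{thm}[=Theorem \ref{dimtwo}]\label{main2}
Let $(X,\Delta)$ be an lc weak log Fano pair whose intermediate lc centers have dimension at most $2$. Then $L$ is semi-ample if and only if {\rm(T)} holds. This applies to all lc weak Fano $4$-folds and to all $3$-dimensional lc weak log Fano pairs.
\end{thm}

Points and curves are never intermediate, so the following statement contains both parts of Gongyo's theorem.

\begin{thm}[=Corollaries \ref{dichotomy} and \ref{polyhedral}]\label{main3}
Let $(X,\Delta)$ be an lc weak log Fano pair.
\begin{itemize}
\item[(i)] If $L$ is big or numerically trivial on each lc center, then $L$ is semi-ample.
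\item[(ii)] If $L$ is big on each lc center of dimension at least $2$, then $\NE(X)$ is rational polyhedral.
\end{itemize}
\end{thm}

Neither (i) nor (ii) remains true if one more value of $(\dim W,\nu(W))$ is allowed for the lc centers $W$ (Example \ref{optimal}).

A nef log canonical divisor which is abundant on all strata is semi-ample \cite[Theorem 4.2]{FG}, \cite{HX}. Liu and Xie showed that this fails for generalized pairs (see \cite[Section 2]{LX}). We show that it fails even for anti-canonical divisors of weak Fano varieties. Thus (T) cannot be omitted. It cannot be restricted to reduced curves either. Recall that a \emph{$\bQ$-complement} is an effective $\bQ$-divisor $D\sim_{\bQ}L$ such that $(X,\Delta+D)$ is lc.

\begin{thm}[=Examples \ref{pair} and \ref{variety}]\label{main4}
\
\begin{itemize}
\item[(i)] There is a log smooth $3$-dimensional lc weak log Fano pair without $\bQ$-complements such that $L$ is semi-ample on every lc center and trivial on every reduced null curve.
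\item[(ii)] For each $d\ge4$ there is a $d$-dimensional lc weak Fano variety $X$ with $M(X,0)=2$ and without $\bQ$-complements such that $-K_X$ is semi-ample on every lc center.
\end{itemize}
In both cases $L$ is not semi-ample.
\end{thm}

Here is the plan of the proof of Theorem \ref{main}. We pass to a dlt model and argue by induction on the dimension of the strata. By a theorem of Fujino, the problem is to glue sections on a union of lc centers, on each of which $L$ is semi-ample. Koll\'ar's theory of sources and springs \cite{Ko} expresses the compatibility conditions through finitely generated linear groups, and enough sections glue when these groups are finite (Proposition \ref{gluing}). This part follows the strategy of \cite{F1}, \cite{FG} and \cite{HX}; see also \cite{X}. In the first three papers the finiteness comes from log pluricanonical representations, and it has no counterpart for anti-canonical divisors.

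The new step is to deduce the finiteness from (T) (Proposition \ref{finite}). An element of infinite order with a non-torsion semisimple part contradicts (T) at one of its fixed points. A unipotent element contradicts (T) on a thickening of a curve lying over the point at infinity of an orbit. A condition similar to (T), with nodal curves, appears for Hodge bundles in \cite{BFMT} under the name of torsion combinatorial monodromy.

We do not know whether (T) implies (A) for weak log Fano pairs with intermediate centers of dimension at least $3$. A positive answer in all dimensions would imply the Campana--Peternell conjecture on strictly nef anti-canonical divisors (Example \ref{optimal}).

\section{Preliminaries and Lemmas}

This section collects the results that we quote and proves two lemmas on torsion line bundles. Our terminology for pairs is that of \cite{Ko}. The numbers $\kappa$ and $\nu$ are unchanged under pull-back by a surjective morphism of normal projective varieties.

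For an lc pair, an intersection of lc centers is a union of lc centers, and every union of lc centers is semi-normal (\cite{Am}, \cite[Theorem 9.1]{F2}). If $(Y,\Gamma)$ is dlt, then each stratum $V$ is normal. Adjunction gives a dlt pair $(V,\Gamma_V)$ with $K_V+\Gamma_V\sim_{\bQ}(K_Y+\Gamma)|_V$, whose lc centers are those of $(Y,\Gamma)$ properly contained in $V$ \cite[Theorems 4.16 and 4.19]{Ko}.

Consequently, let $\cS$ be a set of lc centers of a dlt pair which is closed under passing to smaller lc centers. Then sections $s_V$ $(V\in\cS)$ of a line bundle which satisfy $s_V|_U=s_U$ for $U\subset V$ glue to a section on $|\cS|:=\bigcup_{V\in\cS}V$.

\begin{thm}[{\cite[Theorem 1.1]{F3}, applied to $H=-(K_V+B)$}]\label{bpf}
Let $(V,B)$ be a projective lc pair. Suppose that $-(K_V+B)$ is nef and abundant, and that its restriction to the union of all lc centers is semi-ample. Then $-(K_V+B)$ is semi-ample.
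\end{thm}

\begin{thm}[{Subadjunction, \cite[Theorem 1.1]{FH}}]\label{subadj}
Let $W$ be a stratum of a projective lc pair $(X,\Delta)$. There are a projective resolution $\rho\colon W'\to W^\nu$, a nef $\bQ$-divisor $M'$ and a $\bQ$-divisor $B'$ with simple normal crossing support such that
$$K_{W'}+B'+M'\sim_{\bQ}\rho^*\bigl((K_X+\Delta)|_{W^\nu}\bigr),\qquad \rho_*B'\ge0.$$
Every component of $B'$ with coefficient at least $1$ is mapped into an lc center properly contained in $W$.
\end{thm}

The next lemma is Gongyo's argument from \cite[proof of Theorem 3.1]{G1}.

\begin{lem}\label{zero}
Let $(X,\Delta)$ be a projective lc pair, and let $X_0$ be the union of the strata on which $K_X+\Delta$ is numerically trivial. Then $(K_X+\Delta)|_{X_0}\sim_{\bQ}0$.
\end{lem}

\begin{proof}
By \cite{G2}, a numerically trivial log canonical divisor of a projective semi-log canonical pair is $\bQ$-linearly trivial. This settles the case $X_0=X$.

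Otherwise, \cite[Theorem 2.4]{G1} gives a $\bQ$-factorial crepant dlt model $\varphi\colon(Y,\Gamma)\to(X,\Delta)$ with $\varphi_*\cO_S=\cO_{X_0}$, where $S$ is the union of the components of $\lfloor\Gamma\rfloor$ mapped into $X_0$. With its different, $S$ is a semi-log canonical pair. Hence $(K_Y+\Gamma)|_S\sim_{\bQ}0$, and the projection formula gives the result.
\end{proof}

\begin{prop}\label{springs}
Let $(D,B)$ be a projective dlt pair and $f\colon D\to Z$ a morphism onto a projective variety with $f_*\cO_D=\cO_Z$ and $K_D+B\sim_{\bQ,f}0$. Let $D^v$ be the union of the lc centers which do not dominate $Z$, and put $\partial Z=f(D^v)$. Let $V$ be minimal among the strata dominating $Z$, with Stein factorization $V\to Z_V\xrightarrow{p}Z$.
\begin{itemize}
\item[(i)] The cover $p$ is Galois. Up to isomorphism over $Z$, it does not depend on $V$.
\item[(ii)] The set $p^{-1}(\partial Z)$ is the image in $Z_V$ of the union of the lc centers properly contained in $V$.
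\item[(iii)] The map $\cO_Z\to f_*\cO_{D^v}$ is surjective.
\end{itemize}
\end{prop}

\begin{proof}
Statements (i) and (ii) are due to Koll\'ar \cite[Theorem-Definition 4.45 and Corollary 4.42]{Ko}. We recall the standard proof of (iii).

Take a resolution $h\colon D'\to D$, put $g=f\circ h$, and write $K_{D'}+B'=h^*(K_D+B)$. We may assume that $g^{-1}(\partial Z)$ is a divisor whose union with the support of $B'$ has simple normal crossings. Let $S$ be the sum of the components of $B'^{=1}$ mapped into $\partial Z$. Then $h(S)=D^v$, and no stratum of $(D',\{B'\}+B'^{=1}-S)$ is mapped into $\partial Z$. The divisor $A=\lceil-B'^{<1}\rceil$ is effective and $h$-exceptional, and
$$A-S-(K_{D'}+\{B'\}+B'^{=1}-S)\sim_{\bQ,g}0.$$
By the torsion-freeness theorem \cite[Theorem 6.3]{F2}, the sheaf $R^1g_*\cO_{D'}(A-S)$ has no non-zero subsheaf supported in $\partial Z$. Thus $\cO_Z=g_*\cO_{D'}(A)\to g_*\cO_S(A)$ is surjective. This map factors through the subsheaf $f_*\cO_{D^v}\subset g_*\cO_S(A)$, which proves (iii).
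\end{proof}

\begin{lem}\label{formal}
Let $C$ be a closed subset of a projective scheme $\Sigma$. Let $\cN$ be a line bundle on $\Sigma$ which is torsion on every closed subscheme supported on $C$. Then a positive power of $\cN$ is trivial on the formal completion of $\Sigma$ along $C$.
\end{lem}

\begin{proof}
We may assume that $C$ is connected. After taking a power, $\cN$ has a generator $s$ on the reduced scheme $C$. Let $C_n$ be the $n$-th infinitesimal neighborhood, and let $u$ generate $\cN^e|_{C_n}$ for some $e>0$. Since $H^0(\cO_C)=\bC$, we can rescale $u$ so that $u|_C=s^e$. The scheme of $e$-th roots of $u$ is \'etale over $C_n$, so $s$ lifts to $C_n$.

The lifts of $s$ to the schemes $C_n$ form an inverse system of non-empty finite-dimensional affine spaces. Such a system satisfies the Mittag-Leffler condition, so its limit is non-empty.
\end{proof}

\begin{lem}\label{surface}
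Let $S$ be a smooth projective surface with $\kappa(S,K_S)=-\infty$. Let $N$ be a nef Cartier divisor of numerical dimension $1$ with $K_S\cdot N\le0$. If $N$ is torsion on all its null curves, then $\kappa(S,N)=1$.
\end{lem}

\begin{proof}
Since $S\not\simeq\bP^2$, there is a ruling $\pi\colon S\to B$. Let $F$ be a general fiber and $q$ the genus of $B$. For $n\ge0$ we have $(K_S-nN)\cdot F<0$, so $h^2(nN)=0$. If $K_S\cdot N<0$, the Riemann--Roch formula gives the result. We therefore assume that $K_S\cdot N=0$. Then $N$ is not numerically proportional to $F$, and $a:=N\cdot F>0$ by the Hodge index theorem.

We first show that $q\le1$. Contract $S$ to a $\bP^1$-bundle $S_0$ over $B$. Let $N_0$ be the image of $N$, let $e_i$ be the total transforms of the exceptional curves, and put $m_i=N\cdot e_i$. Each $e_i$ is a subdivisor of a fiber, so $0\le m_i\le a$. We have
$$N_0^2=\sum m_i^2,\qquad K_{S_0}^2=8(1-q),\qquad (aK_{S_0}+2N_0)^2=0,$$
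the last because $aK_{S_0}+2N_0$ has degree zero on the fibers. These give
$$0=K_S\cdot N=2a(q-1)+\sum m_i\Bigl(1-\frac{m_i}{a}\Bigr).$$
Hence $q\le1$.

Next we show that a multiple of $N$ is effective. If $q=0$, this follows from $\chi(N)=1$. If $q=1$, then $\chi(N)=0$ and $R^1\pi_*\cO_S(N)$ has finite length. So $\pi_*\cO_S(N)$ is a non-zero vector bundle of non-negative degree on an elliptic curve. By Atiyah's classification \cite{At}, there are $\alpha\in\mathrm{Pic}^0(B)$ and an effective divisor $D\sim N+\pi^*\alpha$. We are done if $\alpha$ is torsion. If not, note that $D$ is a null curve. After multiplying $N$, $D$ and $\alpha$ by a positive integer, Lemma \ref{formal} shows that $N|_D$ is trivial. A generator lifts to $S$, because $H^1(S,N-D)=H^1(B,-\alpha)=0$.

We may now assume that $N$ has a non-zero section $s$, with divisor $D\neq 0$. By Lemma \ref{formal}, we may also assume that $N$ has a generator $\sigma$ on the completion along $D$. The $n$ sections $s^j\sigma^{n-j}$ $(0\le j<n)$ of $\cO_{nD}(nD)$ are linearly independent. The sequence
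$$0\to\cO_S\to\cO_S(nD)\to\cO_{nD}(nD)\to0$$
then gives $h^0(nD)\ge n-q$ for all $n$.
\end{proof}

\section{On semi-ampleness of the anti-log canonical divisor}

In this section $(X,\Delta)$ is a projective lc pair and $L=-(K_X+\Delta)$ is nef. Let $I^\circ(X,\Delta)$ be the union of those lc centers $W$ which properly contain an lc center $W'$ with $\nu(W')=\nu(W)>0$. Such a $W$ is intermediate, so $I^\circ(X,\Delta)\subset I(X,\Delta)$. We prove the following slightly stronger form of Theorem \ref{main}.

\begin{thm}\label{criterion}
If $L$ is semi-ample, then it is abundant on every stratum and torsion on every null curve. Conversely, suppose that $L$ is abundant on every intermediate stratum and torsion on every null curve contained in $I^\circ(X,\Delta)$. Then $L$ is semi-ample.
\end{thm}

Take a projective crepant dlt model $\varphi\colon(Y,\Gamma)\to(X,\Delta)$. We write $L$ also for $\varphi^*L$, so that $\nu(V)=\nu(\varphi(V))$ for every stratum $V$ of $(Y,\Gamma)$. For the next two propositions, fix a set $\cS$ of lc centers of $(Y,\Gamma)$ such that
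\begin{itemize}
\item every lc center contained in a member of $\cS$ belongs to $\cS$, and
\item $L|_V$ is semi-ample for every $V\in\cS$.
\end{itemize}
Choose a sufficiently divisible $m>0$ and put $\cL=\varphi^*\cO_X(mL)$. Then each ring
$$R_V=\bigoplus_{n\ge0}H^0(V,\cL^n)\qquad(V\in\cS)$$
is generated in degree one. We have contractions $f_V\colon V\to Z_V=\mathrm{Proj}\,R_V$ with $\cL|_V=f_V^*H_V$, where $H_V=\cO_{Z_V}(1)$.

An inclusion $U\subset V$ induces a finite morphism $Z_U\to Z_V$, under which $H_V$ pulls back canonically to $H_U$. If $\nu(U)=\nu(V)$, then this morphism is surjective and $R_V\to R_U$ is injective. Let $\partial Z_V$ be the union of the images of the $Z_U$ with $U\subset V$ and $\nu(U)<\nu(V)$.

\begin{defi}
A member $V$ of $\cS$ is a \emph{source} if $\nu(U)<\nu(V)$ for all lc centers $U\subsetneq V$. It is a \emph{source of} $D\in\cS$ if moreover $V\subset D$ and $\nu(V)=\nu(D)$.

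Let $V$ and $V'$ be sources of $D$, possibly equal. A \emph{link through $D$} is an isomorphism $Z_V\to Z_{V'}$ over $Z_D$. Since $H_V$ and $H_{V'}$ are pulled back from $H_D$, a link lifts canonically to these line bundles. In particular it induces an isomorphism $R_{V'}\to R_V$ of graded $R_D$-algebras.

For a source $V$, let $G_V$ be the group of automorphisms of the pair $(Z_V,H_V)$ which are composites of lifted links.
\end{defi}

There are only finitely many links, so $G_V$ is a finitely generated subgroup of $\mathrm{GL}(H^0(V,\cL))$. Since $K_D+\Gamma_D\sim_{\bQ}-L|_D$, Proposition \ref{springs} applies to $f_D$. Hence any two sources of $D$ are joined by a link through $D$. Moreover, if $V$ is a source of $D$ and $p\colon Z_V\to Z_D$ is the induced cover, then
\begin{equation}\label{galois}
R_D=R_V^{\mathrm{Gal}(Z_V/Z_D)},\qquad \partial Z_V=p^{-1}(\partial Z_D).
\end{equation}
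In particular, links preserve the sets $\partial Z_V$.

\begin{prop}\label{gluing}
If $G_V$ is finite for every source $V\in\cS$, then $L$ is semi-ample on $|\cS|$.
\end{prop}

\begin{proof}
By a \emph{family of level $k$} we mean elements $s_V\in R_V$ of a common positive degree, one for each $V\in\cS$ with $\nu(V)\le k$, such that $s_V|_U=s_U$ for $U\subset V$. A family of level $-1$ is empty. We prove the following statements by induction on $k\ge0$.
\begin{itemize}
\item[(a)] Every family of level $k-1$ has a power which extends to level $k$.
\item[(b)] If $y\in D\in\cS$ and $\nu(D)\le k$, then some family of level $k$ does not vanish at $y$.
\end{itemize}
For large $k$, a family is a section on $|\cS|$, so (b) proves the proposition.

Let $(s_U)$ be a family of level $k-1$. For $D\in\cS$ with $\nu(D)=k$, it defines a section on the union $D^v$ of the lc centers $U\subset D$ with $\nu(U)<k$. Replace the family by a high power, of degree $n$. By Proposition \ref{springs} (iii) and Serre vanishing, this section then extends to some $t_D\in H^0(D,\cL^n)$. For a source $V$ with $\nu(V)=k$, consider the non-empty affine space
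$$E_V=\{s\in H^0(V,\cL^n)\mid s|_U=s_U\text{ for all lc centers }U\subsetneq V\}.$$
If $V$ is a source of $D$, then \eqref{galois} gives
\begin{equation}\label{affine}
E_V=t_D|_V+\{s\in H^0(Z_V,H_V^n)\mid s\text{ vanishes on the set }p^{-1}(\partial Z_D)\}.
\end{equation}
Thus links induce affine isomorphisms between the spaces $E_V$.

Suppose that we have chosen elements $s_V\in E_V$, for all sources with $\nu(V)=k$, which correspond to each other under all links. We check that they determine an extension of $(s_U)$ to level $k$. Let $\nu(D)=k$. By \eqref{galois}, there is a unique $s_D\in R_D$ which restricts to $s_V$ on one source $V$ of $D$, and it then does so on every source of $D$. If $D'\subset D$ and $\nu(D')=k$, then $s_D|_{D'}=s_{D'}$, because the two sides agree on a source of $D'$. Finally, \eqref{affine} and the surjectivity of $p$ show that $s_D-t_D$ vanishes on $\partial Z_D$. Hence $s_D|_U=s_U$ whenever $U\subset D$ and $\nu(U)<k$.

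To prove (a), divide the sources with $\nu=k$ into classes connected by links, and pick one source $V$ in each class. The barycenter of a $G_V$-orbit in $E_V$ is fixed by $G_V$. Transporting it by links gives a well-defined choice as above.

We turn to (b). By induction and (a), we may assume that $\nu(D)=k$. If $f_D(y)\in\partial Z_D$, then $f_D(y)=f_D(y')$ for some $y'\in D^v$. There is a family of level $k$ which does not vanish at $y'$. It does not vanish at $y$ either, as $s_D$ comes from $Z_D$.

If $f_D(y)\notin\partial Z_D$, take a source $V$ of $D$ and a point $z\in Z_V$ over $f_D(y)$. The finite set $G_Vz$ is disjoint from $\partial Z_V$. Choose a section of a positive power of $H_V$ which vanishes on $\partial Z_V$ and at no point of $G_Vz$. The product of its $G_V$-translates is invariant. Transport this product to the sources linked to $V$, and take zero on the other sources with $\nu=k$. The construction above, with all $t_D=0$, gives an extension of the zero family which does not vanish at $y$.
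\end{proof}

\begin{prop}\label{finite}
Suppose that $L$ is torsion on every null curve contained in $I^\circ(X,\Delta)$. Then $G_V$ is finite for every source $V\in\cS$.
\end{prop}

\begin{proof}
Put $k=\nu(V)$. Consider the graph whose vertices are the members of $\cS$ with $\nu=k$ and whose edges are the inclusions. Let $\cC$ be the connected component of $V$. Only members of $\cC$ occur in the definition of $G_V$.

If $k=0$, then $G_V\subset\bC^*$. All members of $\cC$ are mapped into the scheme $X_0$ of Lemma \ref{zero}. The pull-back of a generator of a power of $\cO_X(mL)|_{X_0}$ is preserved by all links, so $G_V$ is finite.

Suppose next that all members of $\cC$ have the same image $W$ in $X$. Their maps to $W$ factor through $W^\nu$, compatibly with inclusions. So $G_V$ fixes the subring $\bigoplus_nH^0(W^\nu,nmL)$ of $R_V$. Both rings have transcendence degree $k+1$, since $\kappa(W)=\kappa(V)=k$. Thus $G_V$ is a group of automorphisms of a finite field extension, and it is finite.

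In the remaining case $k>0$, and the images $\varphi(D)$ $(D\in\cC)$ form a set with at least two elements which is connected by inclusions. Each of them properly contains, or is properly contained in, another one. Hence $\varphi(|\cC|)\subset I^\circ(X,\Delta)$. By taking scheme-theoretic images, we see that $L$ is torsion on every null curve contained in $|\cC|$.

\begin{cl}\label{germ}
Let $g\in G_V$. Let $\gamma\colon\bP^1\to Z_V$ be a morphism, possibly constant, and let $\tau$ be an automorphism of $\bP^1$ such that $\tau(\infty)=\infty$ and $g\circ\gamma=\gamma\circ\tau$. Then for some $n>0$ the module $\gamma^*H_V^n\otimes\widehat{\cO}_{\bP^1,\infty}$ has a generator $u$ with
$$g\cdot u(t)=u(\tau(t)).$$
\end{cl}

\begin{proof}[Proof of Claim \ref{germ}]
Write $g=\lambda_l\circ\dots\circ\lambda_1$, where $\lambda_i\colon Z_{V_{i-1}}\to Z_{V_i}$ is a link through $D_i$ and $V_0=V_l=V$. Put $\gamma_0=\gamma$ and $\gamma_i=\lambda_i\circ\gamma_{i-1}$, so that $\gamma_l=\gamma\circ\tau$. The maps $\gamma_{i-1}$ and $\gamma_i$ induce the same map $\delta_i\colon\bP^1\to Z_{D_i}$. We obtain identifications
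\begin{equation}\label{ident}
\gamma_{i-1}^*H_{V_{i-1}}=\delta_i^*H_{D_i}=\gamma_i^*H_{V_i},
\end{equation}
whose composite $\gamma_0^*H_V\to\gamma_l^*H_V$ is given by $g$.

Inside $Y\times\bP^1$, form the fiber products
$$\mathcal V_i=V_i\times_{Z_{V_i},\gamma_i}\bP^1,\qquad \mathcal D_i=D_i\times_{Z_{D_i},\delta_i}\bP^1.$$
They surject onto $\bP^1$ with geometrically connected fibers, and $\mathcal D_i$ contains $\mathcal V_{i-1}$ and $\mathcal V_i$. For $0\le i<l$, choose an integral curve $P_i\subset\mathcal V_i$ dominating $\bP^1$. Put $P_l=(\mathrm{id}\times\tau)^{-1}(P_0)\subset\mathcal V_l$.

In the geometric generic fiber of $\mathcal D_i\to\bP^1$, choose a connected closed subset of dimension at most one through the finitely many points coming from $P_{i-1}\cup P_i$. The union of its Galois conjugates is still connected, and it descends to the generic fiber. Let $\Sigma_i\subset\mathcal D_i$ be its reduced closure. Then $\Sigma_i$ contains $P_{i-1}\cup P_i$, and the projection $q_i\colon\Sigma_i\to\bP^1$ is flat with fibers of dimension at most one. Its generic fiber is geometrically connected and geometrically reduced. As $\bP^1$ is normal, we get $q_{i*}\cO_{\Sigma_i}=\cO_{\bP^1}$.

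The image of $q_i^{-1}(\infty)$ in $Y$ lies in a fiber of $f_{D_i}$. So the union $C$ of these images is a null curve in $|\cC|$. By Lemma \ref{formal}, some $\cL^n$ has a generator $\sigma$ on the completion of $|\cC|$ along $C$. The pull-back of $\cL$ to $\Sigma_i$ is $q_i^*\delta_i^*H_{D_i}$. By the theorem on formal functions, the pull-back of $\sigma$ to the completion of $\Sigma_i$ along $q_i^{-1}(\infty)$ equals $q_i^*u_i$, where $u_i$ is a generator of $\delta_i^*H_{D_i}^n\otimes\widehat{\cO}_{\bP^1,\infty}$.

For $0<i<l$, both $u_i$ and $u_{i+1}$ pull back to $\sigma$ on the completion of $P_i$ over $\infty$. Since $P_i\to\bP^1$ is finite and faithfully flat, $u_i=u_{i+1}$ as formal sections of $\gamma_i^*H_{V_i}^n$. Regard $u_1$ as a formal section $u$ of $\gamma_0^*H_V^n$. By \eqref{ident}, $u_l(t)=g\cdot u(t)$. On the other hand, $u$ pulls back to $\sigma$ on $P_0$, and $u_l$ pulls back to $\sigma$ on $P_l$. The definition of $P_l$ therefore gives $u_l(t)=u(\tau(t))$. This proves Claim \ref{germ}.
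\end{proof}

By Schur's theorem, a finitely generated torsion subgroup of $\mathrm{GL}_N(\bC)$ is finite. So it is enough to derive a contradiction from an element $g\in G_V$ of infinite order. After replacing $g$ by a power, the Zariski closure $\bG$ of $\langle g\rangle$ in $\mathrm{GL}(H^0(V,\cL))$ is connected. It is a commutative group of positive dimension acting faithfully on $(Z_V,H_V)$.

Let $z$ be a fixed point of $\bG$. Apply Claim \ref{germ} to the constant map with value $z$ and to $\tau=\mathrm{id}$. It shows that the character of $\bG$ on $H_V|_z$ has finite order, and hence is trivial.

Suppose that $\bG$ contains a subgroup $\bG_m$. Each connected component of the fixed locus of $\bG_m$ is projective and $\bG$-stable. By Borel's fixed point theorem, it contains a fixed point of $\bG$. Therefore $\bG_m$ acts on $H_V$ with weight zero at all of its fixed points. The degree of $H_V$ along a completed orbit map $\bP^1\to Z_V$ is, up to sign, the difference of the weights at $0$ and $\infty$. As $H_V$ is ample, all orbits are points. So $\bG_m$ acts trivially on $(Z_V,H_V)$, which is impossible.

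Hence $\bG$ is unipotent, and we may identify $(\bG,g)$ with $(\bG_a,1)$. Since $\bG_a$ has no non-trivial characters, it moves some point $z\in Z_V$. Extend $t\mapsto t\cdot z$ to $\gamma\colon\bP^1\to Z_V$, and apply Claim \ref{germ} with $\tau(t)=t+1$. We have $\gamma^*H_V^n\simeq\cO_{\bP^1}(e\cdot\infty)$ with $e>0$. This line bundle has a unique $\bG_a$-linearization, namely the translation of rational functions. So the claim gives a Laurent series
$$u(t)=a_et^e+a_{e-1}t^{e-1}+\cdots\in\bC((t^{-1})),\qquad a_e\ne0,$$
with $u(t+1)=u(t)$. But the coefficient of $t^{e-1}$ in $u(t+1)-u(t)$ is $ea_e\ne0$. This contradiction proves Proposition \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
A semi-ample divisor is abundant on every subvariety. The morphism defined by a free multiple of it maps each null curve to a finite scheme, so that multiple is trivial on the null curve. This proves the first assertion.

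Under the hypotheses of the converse, $L$ is abundant on all strata of $(X,\Delta)$. Indeed, this is clear where $L$ is big, and it follows from Lemma \ref{zero} where $L$ is numerically trivial. Hence $L$ is abundant on all strata of $(Y,\Gamma)$.

We show by induction on $\dim V$ that $L|_V$ is semi-ample for every stratum $V$ of $(Y,\Gamma)$. Let $\cS$ be the set of lc centers properly contained in $V$; it may be empty. By induction, $L$ is semi-ample on each member of $\cS$. By Propositions \ref{finite} and \ref{gluing}, it is semi-ample on $|\cS|$, which is the union of the lc centers of $(V,\Gamma_V)$. Theorem \ref{bpf} now shows that $L|_V\sim_{\bQ}-(K_V+\Gamma_V)$ is semi-ample. The case $V=Y$ gives the theorem.
\end{proof}

\begin{cor}\label{dichotomy}
Let $(X,\Delta)$ be an lc weak log Fano pair such that $L$ is big or numerically trivial on each lc center. Then $L$ is semi-ample. In particular, its section ring is finitely generated and $(X,\Delta)$ has a $\bQ$-complement.
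\end{cor}

\begin{proof}
There are no intermediate strata, so Theorem \ref{criterion} applies.
\end{proof}

\begin{thm}\label{dimtwo}
Let $(X,\Delta)$ be an lc weak log Fano pair whose intermediate lc centers have dimension at most $2$. Then $L$ is semi-ample if and only if it is torsion on every null curve contained in $I(X,\Delta)$. The hypothesis on the centers is automatic if $\dim X=3$, or if $\dim X=4$ and $\lfloor\Delta\rfloor=0$.
\end{thm}

\begin{proof}
By Theorem \ref{criterion}, it suffices to deduce (A) from (T). An intermediate stratum $W$ is an lc center with $\dim W=2$ and $\nu(W)=1$. Take $\rho\colon W'\to W^\nu$ as in Theorem \ref{subadj}. For every nef $\bQ$-Cartier divisor $A$ on $W^\nu$, we have
$$K_{W'}\cdot\rho^*A=-L|_{W^\nu}\cdot A-\rho_*B'\cdot A-M'\cdot\rho^*A\le-L|_{W^\nu}\cdot A.$$
For $A$ ample the right side is negative, so $W'$ has Kodaira dimension $-\infty$. Let $N$ be the pull-back to $W'$ of a positive Cartier multiple of $L$. Taking $A=L|_{W^\nu}$, we get $K_{W'}\cdot N\le0$. The scheme-theoretic image of a null curve of $N$ is a null curve in $W$, so $N$ is torsion on all its null curves. Lemma \ref{surface} gives $\kappa(W)=1$.
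\end{proof}

\section{On the Kleiman--Mori cone}

In this section we use subadjunction to iterate the argument of \cite[Theorem 4.4]{G1} along the strata. For a stratum $W$, let $\NE(X)_W$ be the closed subcone of $\NE(X)$ generated by the curves in $W$. A finite sum of closed convex subcones of $\NE(X)$ is closed, because $\NE(X)$ contains no line.

\begin{thm}\label{cone}
Let $(X,\Delta)$ be an lc weak log Fano pair. There are finitely many curves $C_1,\dots,C_r$ on $X$ such that
$$\NE(X)=\sum_W\NE(X)_W+\sum_{j=1}^r\mathbb R_{\ge0}[C_j],$$
where $W$ runs over the lc centers with $\nu(W)<\dim W$.
\end{thm}

\begin{proof}
Let $W$ be a positive-dimensional stratum on which $L$ is big. It is enough to show that $\NE(X)_W$ is generated by finitely many curves together with the cones $\NE(X)_U$ of the lc centers $U\subsetneq W$. The theorem then follows by applying this repeatedly, starting from $W=X$.

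Take $\rho$, $B'$ and $M'$ as in Theorem \ref{subadj}, and put $L_W=L|_{W^\nu}$. Write $\rho^*L_W\sim_{\bQ}A'+E'$ with $A'$ ample and $E'$ effective, and let $H$ be ample on $W^\nu$. For rational numbers $0<\delta\ll\varepsilon\ll1$, the divisor $M'+\varepsilon A'-\delta\rho^*H$ is ample. Let $A''$ be a general effective divisor with small coefficients which is $\bQ$-linearly equivalent to it. Then
$$K_{W'}+B'+\varepsilon E'+A''\sim_{\bQ}-\rho^*\bigl((1-\varepsilon)L_W+\delta H\bigr).$$
Put $\Theta=\rho_*(B'+\varepsilon E'+A'')\ge0$. The divisor $-(K_{W^\nu}+\Theta)$ is ample, and $(W^\nu,\Theta)$ is klt outside the inverse image of the lc centers $U\subsetneq W$.

By the cone theorem of Ambro and Fujino (\cite{Am}, \cite[Theorem 1.1]{F2}), $\NE(W^\nu)$ is generated by finitely many curves and the image of the cone of the non-lc locus of $(W^\nu,\Theta)$. Pushing forward to $X$ gives the assertion.
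\end{proof}

\begin{cor}\label{polyhedral}
Let $(X,\Delta)$ be an lc weak log Fano pair such that $L$ is big on each lc center of dimension at least $2$. Then $\NE(X)$ is rational polyhedral.
\end{cor}

\begin{proof}
Every $W$ in the sum in Theorem \ref{cone} is a curve.
\end{proof}

\section{Examples}

We now prove Theorem \ref{main4} and show that Theorem \ref{main3} is optimal. The idea is to make a line a bisection of two conic bundles, in such a way that the composite of the two covering involutions is a translation.

\begin{basic}\label{basic}
Fix $d\ge3$. Let $J$ be an abelian variety of dimension $d-3$ and $\Theta$ a smooth very ample divisor on it. When $d=3$, $J$ is a point and $\Theta=0$. Let $B$ be the blow-up of $\bP^1\times J$ along $\{0,\infty\}\times\Theta$. Let $B_1$, $B_2$ and $\Theta'$ be the strict transforms of $\{0\}\times J$, $\{\infty\}\times J$ and $\bP^1\times\Theta$. They are pairwise disjoint, and $K_B+B_1+B_2\sim0$.

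Write $h$ and $\theta$ for the pull-backs to $B$ of $\cO_{\bP^1}(1)$ and $\Theta$, and put
$$A=h+\theta+B_1+B_2\sim3h+\Theta'.$$
The two expressions show that $A$ is free and that $A|_{B_i}\sim0$. The divisor
$$A^+:=2A-B_1-B_2=A+h+\theta$$
is free and positive on every curve, so it is ample.

Let $\pi\colon\bP_B(\cO\oplus\cO\oplus\cO(A))\to B$ be the bundle of rank one quotients, with tautological class $\xi$. This class is free. The three summands give sections $x,y$ of $\xi$ and a section $w$ of $\xi-\pi^*A$. The divisor $E=\{w=0\}$ is $\ell\times B$, where $\ell$ is the line with coordinates $(x:y)$. A trivialization of $A|_{B_i}$ identifies $\pi^{-1}(B_i)$ with $\bP^2\times B_i$, where $\bP^2$ has coordinates $(x:y:w)$. Consider the pencils of conics
$$\Lambda_1=\langle x^2-w^2,\ y^2-w^2\rangle,\qquad \Lambda_2=\langle(x+y)^2-w^2,\ y^2-w^2\rangle.$$
The base locus $P_i$ of $\Lambda_i$ consists of four points in general position, none of them on $\ell$. Blowing them up gives a quintic del Pezzo surface $Q_i$, on which $\Lambda_i$ defines a conic bundle.

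Let $Y$ be the blow-up of the projective bundle along $P_1\times B_1$ and $P_2\times B_2$, with reduced exceptional divisors $F_1$ and $F_2$. We keep the symbols $\pi$, $\xi$ and $E$ on $Y$. Let $S_i\simeq Q_i\times B_i$ be the strict transform of $\bP^2\times B_i$. Then $\Gamma=E+S_1+S_2$ has simple normal crossings. The centers of the blow-up have codimension $3$, so
\begin{equation}\label{L}
L:=-(K_Y+\Gamma)\sim2\xi-F_1-F_2\sim2E+S_1+S_2+\pi^*A^+.
\end{equation}

The restriction $L|_E$ is the pull-back of $\cO_\ell(2)$, and $L|_{S_i}$ is the pull-back of the fiber class of the conic bundle on $Q_i$. Thus $L$ is semi-ample on every lc center, and it is nef by \eqref{L}. It is big, since $E$ is ample on the general fiber of $\pi$ and $A^+$ is ample. So $(Y,\Gamma)$ is a $d$-dimensional lc weak log Fano pair.

Every integral curve $C$ with $L\cdot C=0$ lies in $\Gamma$. Otherwise \eqref{L} would show that $\pi(C)$ is a point and $E\cdot C=S_i\cdot C=0$. Then $\xi\cdot C=F_i\cdot C=0$ as well. This is impossible, because some linear combination of $\xi$, $\pi^*A^+$ and $F_1+F_2$ is ample.
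\end{basic}

\begin{eg}\label{pair}
The pair $(Y,\Gamma)$ has no $\bQ$-complement, although $L$ is trivial on every reduced null curve.

Let $s\in H^0(Y,nL)$. Then $s|_E$ is a binary form of degree $2n$, and $s|_{S_i}$ is a form of degree $n$ in the two generators of $\Lambda_i$. Comparing them on $E\cap S_i$, we get
$$s|_E\in\bC[x^2,y^2]\cap\bC[(x+y)^2,y^2].$$
So $s|_E$ is invariant under $x\mapsto-x$ and $x\mapsto-x-2y$, and hence under $x\mapsto x+2y$. It is therefore a constant multiple of $y^{2n}$. In particular, $L$ is not semi-ample. An effective divisor $D\sim_{\bQ}L$ either contains $E$ in its support or satisfies $D|_E=2(\{y=0\}\times B)$. In both cases $(Y,\Gamma+D)$ is not lc; in the second case this follows from adjunction to $E$.

The sections $y^2$ on $E$ and $y^2-w^2$ on $S_1$ and $S_2$ glue to a section of $L|_\Gamma$. Its reduced zero locus is
$$\Phi=(c_1\times B_1)\cup(\{y=0\}\times B)\cup(c_2\times B_2),$$
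where $c_i\subset Q_i$ is a fiber of the conic bundle. The sections $x^2-w^2$, $x^2$ and $(x+y)^2-w^2$ generate $L$ on the three pieces respectively. They agree on the intersections of the pieces, which are reduced. So $L$ is trivial on $\Phi$ and on $\Gamma\setminus\Phi$. A connected reduced null curve lies in $\Gamma$, and it is either contained in $\Phi$ or disjoint from it. Hence $L$ is trivial on it.

The case $d=3$ proves Theorem \ref{main4} (i).
\end{eg}

\begin{eg}\label{variety}
For $d\ge4$ we contract the boundary to obtain a weak Fano variety.

Put $N=L+\xi$. Its restrictions to $E$ and $S_i$ are the pull-backs of the very ample divisors $\cO_\ell(3)$ and $-K_{Q_i}$. Every binary cubic on $\ell$ extends to a section of $-K_{Q_i}$, as one sees by multiplying the generators of $\Lambda_i$ by $x$ and $y$. So every section of $N$ on a component of $\Gamma$ extends to $\Gamma$. It then extends to $Y$, since
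$$H^1(Y,N-\Gamma)=H^1(Y,K_Y+N+L)=0$$
by Kawamata--Viehweg vanishing. Thus $|N|$ has no base point on $\Gamma$. It has none outside $\Gamma$ by \eqref{L}, because $\xi+\pi^*A^+$ is free.

Let $\psi\colon Y\to X$ be the birational contraction onto a normal projective variety defined by $N$. Its restriction to $S_i$ is the projection to $Q_i$ followed by a closed embedding, and it maps $E$ onto $\ell$. As $d\ge4$, the divisor $\Gamma$ is $\psi$-exceptional.

The free divisors $N$ and $N+\xi$ contract the same curves, so both come from $X$. Hence so does $L=2N-(N+\xi)$. It follows that $K_X$ is $\bQ$-Cartier and $K_Y+\Gamma=\psi^*K_X$. Thus $X$ is an lc weak Fano variety with lc centers $Q_1$, $Q_2$ and $\ell$, and $-K_X$ is semi-ample on each of them. By Example \ref{pair}, $-K_X$ is not semi-ample and $X$ has no $\bQ$-complement. This proves Theorem \ref{main4} (ii).
\end{eg}

\begin{eg}\label{optimal}
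Let $S$ be a smooth projective variety with $-K_S$ nef. Gongyo's construction \cite[Basic construction 5.1]{G1} gives a plt weak log Fano pair $(X,E)$, where $X$ is a $\bP^1$-bundle over $S$ and $E$ is a section. The only lc center is $E$, and $L|_E=-K_S$. Moreover $\NE(X)$ surjects onto $\NE(S)$.

For $0<k<n$, let $S$ be the product of the blow-up of $\bP^2$ at nine very general points, of $\bP^{k-1}$, and of an abelian variety of dimension $n-k-1$. Then $(\dim E,\nu(E))=(n,k)$, the divisor $L$ is not semi-ample, and $\NE(X)$ is not polyhedral. For $k=0$ and $n\ge2$, let $S$ be the $n$-th power of an elliptic curve. Then $\NE(X)$ is again not polyhedral. So both parts of Theorem \ref{main3} are optimal in terms of $(\dim W,\nu(W))$.

Finally, if $-K_S$ is positive on every curve, then (T) holds trivially for $(X,E)$. If (T) alone implied the semi-ampleness of $L$, then $-K_S$ would be ample, which is the assertion of the Campana--Peternell conjecture.
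\end{eg}

\end{document}
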